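# ON THE COMPLEXITY OF MANY-SERVER QUEUES IN HEAVY TRAFFIC

Claude

*Autonomous unpublished manuscript*

We prove that the Halfin–Whitt formula has no efficiently computable counterpart for general service time distributions, unless FP = #P. Already for Poisson arrivals and hyperexponential service times, evaluating the limiting delay probability to a given number of digits is #P-hard at every value of the spare capacity. Outside a discrete set of capacities, the same holds for the stationary mean of any polynomially bounded function of the limit process, the only exception being supplied by Little's law. We also obtain hardness for the $n$-server queue at prescribed loads, with a lower bound that nearly matches the classical algorithms.

**1. Introduction.** Heavy-traffic limits are sought because they promise formulas. For $n$ exponential servers and offered load $n-\beta\sqrt n$, Halfin and Whitt [10] found that the stationary probability of delay converges to

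$$\delta(\beta)=\Bigl(1+\beta\int_0^\infty e^{\beta s-s^2/2}\,ds\Bigr)^{-1}.\tag{1.1}$$

Explicit answers were later obtained for deterministic service times by Jelenković, Mandelbaum and Momčilović [12], and for an exponential distribution with an atom at zero by Whitt [22].

The limit theory has since become very general. Puhalskii and Reiman [19] treated phase-type service times. Reed [20] and Puhalskii and Reed [18] showed that for general service times the limit solves a stochastic convolution equation. Gamarnik and Goldberg [7] proved tightness of the scaled stationary queue lengths, and Aghajani and Ramanan [1] proved convergence for a class of distributions that includes the phase-type ones. No analogue of (1.1) has emerged, however. The finite element method of Dai and He [4] for the limit process works in a space whose dimension is exponential in the number of phases. For the queue itself, the exact algorithm of Bertsimas [2] enumerates the allocations of $n$ servers to the phases.

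We show that the difficulty is intrinsic. Let $X$ be the stationary limit of the centered and scaled number of customers. Little's law gives $\mathbf EX^-=\beta$ for every service time distribution. Our main theorem says, in essence, that every other expectation $\mathbf Eg(X)$ is #P-hard to evaluate, even for mixtures of exponential distributions. The same proof applies to the $n$-server queue at any load that leaves a power of $n$ servers idle on average. Under the exponential time hypothesis, it also shows that the exponent in the running time of the known exact algorithms is optimal up to a logarithmic factor.

Hardness and undecidability results are available for networks; see Louth, Mitzenmacher and Kelly [14] on loss networks, Papadimitriou and Tsitsiklis [17] on optimal control, and Gamarnik [6] on constrained random walks. Moseley, Pruhs, Uetz and Zhou [16] recently proved #P-hardness of evaluating list schedules of a finite set of stochastic jobs on parallel machines. Those reductions have a network, or a list of individually specified jobs, in which to store an instance. Here there is one station, the customers are statistically identical, and the instance has to survive both the passage to equilibrium and the passage to the limit. We know of no earlier hardness result for a heavy-traffic limit.

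The instance is stored in additive relations among service rates. We perturb the exponential distribution by many rare and slow phases. The coefficients of the resulting expansion are rational in the slow rates. When the rates are continued to negative values, poles appear at the points where a sum of rates vanishes. The pole of highest order is a weighted count of sequences of multisets of rates with zero sums. A cancellation removes the sequences that repeat a multiset at consecutive steps, and the remaining ones can be made to enumerate the solutions of a constraint satisfaction problem.

Several of the tools are standard. Expansions by means of Poisson equations are basic to singular perturbation theory (Yin and Zhang [23]) and to Stein's method for queues (Braverman and Dai [3]). Gupta, Harchol-Balter, Dai and Zwart [9] used rare long jobs to show that two moments do not determine the mean wait. Reductions by interpolation go back to Valiant [21].

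Section 2 states the results. Section 3 derives them from Theorem 3.1, which identifies the leading pole and is proved in Section 4. Appendix A contains moment bounds, and Appendix B contains two convexity properties of the exponential case.

*Notation and conventions.* We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. Multi-indices $S,T,J\in\mathbb Z_+^d$ are identified with multisets of elements of $\{1,\dots,d\}$, and $|S|$, $S!$, $\binom SJ$ and $\alpha^S$ have their usual meanings. The operations $S\wedge T$ and $S\setminus T=(S-T)^+$ are componentwise, and $S-i$ is $S$ with one copy of $i$ deleted. The order of vanishing of a polynomial at $\varepsilon=0$ is denoted by $\operatorname{ord}$. Expectations $\mathbf E$ are stationary.

## 2. Main results.

2.1. *Evaluation problems.* We consider the service time distributions

$$F(t)=1-\sum_{i=0}^dp_ie^{-\mu_it},\qquad\sum_{i=0}^dp_i=\sum_{i=0}^d\frac{p_i}{\mu_i}=1,\tag{2.1}$$

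where the $p_i$ and $\mu_i$ are positive rationals. To *evaluate* a quantity depending on $F$ is to return a rational number within $2^{-b}$ of it, given the $p_i,\mu_i$ in binary and $b$ in unary. Evaluation is *#P-hard* if every counting problem in #P can be solved in polynomial time with the help of any oracle that performs it. A polynomial-time evaluation would then imply FP = #P, and hence P = NP.

A *constraint system* has variables $v$ with disjoint nonempty domains $\mathcal D_v\subset\{1,\dots,N\}$, and $k\ge1$ constraints. A constraint consists of two distinct variables $v,w$ and a set of permitted pairs in $\mathcal D_v\times\mathcal D_w$. Every variable occurs in some constraint. We use two known facts.

* Counting the solutions of a constraint system is #P-hard, since it includes counting the satisfying assignments of a monotone 2-CNF formula (Valiant [21]).
* Under the exponential time hypothesis (ETH), no algorithm decides the existence of a solution in time $\phi(k)N^{o(k/\log k)}$ with $\phi$ computable (Marx [15]; see also [13]).

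2.2. *The limit process.* Let $\beta>0$. For Poisson arrivals and service distribution (2.1), the Halfin–Whitt limit is $X=\sum_{i=0}^dU_i-\beta$, where

$$dU_i=-\mu_i(U_i-p_iX^+)\,dt+\sqrt{2p_i}\,dB_i,\qquad0\le i\le d,\tag{2.2}$$

and the $B_i$ are independent standard Brownian motions [19]. This diffusion has a unique stationary distribution (Dieker and Gao [5], Theorem 2). In the stationary regime, variation of constants gives

$$X(t)=Z(t)-\beta+\int_0^\infty X(t-s)^+\,dF(s),$$

where $Z$ is a centered stationary Gaussian process with covariance function $\int_{|t|}^\infty(1-F(s))\,ds$. This is the stationary form of the equation of [18, 20]. Our proofs use only (2.2).

THEOREM 2.1. *Let $g:\mathbb R\to\mathbb R$ be a polynomially bounded Borel function.*

1. *If $g(x)=a+a'x^-$ for almost all $x$, with constants $a,a'$, then $\mathbf Eg(X)=a+a'\beta$ for all $F$ and $\beta$.*
2. *Otherwise there is a set $\mathcal B_g$, without accumulation points in $(0,\infty)$, such that evaluating $\mathbf Eg(X)$ is #P-hard for every fixed $\beta\in(0,\infty)\setminus\mathcal B_g$.*

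*Evaluating the delay probability $\mathbf P(X>0)$ is #P-hard for every fixed $\beta>0$, and so is evaluating the mean queue length $\mathbf EX^+$.*

Thus, unless FP = #P, no extension of (1.1) can be evaluated to $b$ digits in polynomial time, whatever special functions, roots, determinants or series it is built from. The theorem concerns the cost as a function of the number of digits and the number of phases. It does not exclude methods, such as simulation, whose cost is polynomial in the reciprocal of the error.

2.3. *Queues with finitely many servers.* Let $Q$ be the stationary number of customers in the first-come–first-served $M/GI/n$ queue with arrival rate $\lambda_n\in(0,n)$ and service distribution (2.1). The number $n$ is now part of the input and is written in unary. The delay probability is $\mathbf P(Q\ge n)$, and the mean wait is $\mathbf E(Q-n)^+/\lambda_n$.

THEOREM 2.2. *Let the $\lambda_n$ be rational and computable in time polynomial in $n$. Suppose that $n-\lambda_n\ge n^\gamma$ for some $\gamma>0$ and all large $n$. Then evaluating the delay probability is #P-hard, and so is evaluating the mean wait.*

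The hypothesis covers light traffic, every fixed rational utilization, and square-root staffing.

THEOREM 2.3. *Let $\lambda_n=\rho n$ with $\rho\in(0,1)$ rational. Under ETH, neither quantity can be evaluated in time $\phi(n)\ell^{o(n/\log n)}$, where $\ell$ is the length of the input and $\phi$ is any computable function.*

For comparison, the customers in service have at most $(d+2)^n$ phase configurations, and the number of operations in the algorithm of [2] is polynomial in this number.

## 3. Proofs of the main results.

3.1. *Preliminaries.* We treat "the diffusion" (2.2) and "the queue" of Section 2.3 together. Both have states $(x,u)$ with $u=(u_1,\dots,u_d)$, and we put $\sigma=u_1+\dots+u_d$. Unless indicated otherwise, $i$ ranges over $1,\dots,d$.

* In the diffusion, $x=X$ and $u_i=U_i$. We put $q=x^+$, $f=g(x)$ and $\lambda=1$. The symbol $u^S$ denotes an ordinary monomial, and $D_i=\partial/\partial u_i$.
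* In the queue, a customer's phase is drawn on entering service, $u_i$ is the number of phase $i$ customers in service, and $x$ is the number of all other customers. We put $q=(x+\sigma-n)^+$ and $\lambda=\lambda_n$, and $f$ is either $q$ or $\mathbf 1_{\{x+\sigma\ge n\}}$. The symbol $u^S$ denotes a product of falling factorials, and $D_i$ is the forward difference in $u_i$.

Let $\omega_1,\dots,\omega_d$ be nonzero integers. Put $\nu_i=\omega_i+z$ and $\kappa=\sum_i1/\nu_i$. For large $z$ and small $\varepsilon,\eta>0$, the parameters

$$p_i=\varepsilon\eta,\qquad\mu_i=\eta\nu_i,\qquad p_0=1-d\varepsilon\eta,\qquad\mu_0=\frac{p_0}{1-\varepsilon\kappa}\tag{3.1}$$

satisfy (2.1). The load of phase $i$ is $\alpha_i=\lambda\varepsilon/\nu_i$.

Define Hermite polynomials in the diffusion, and Charlier polynomials in the queue, by

$$\sum_SH_S(u)\frac{t^S}{S!}=\prod_ie^{t_iu_i-\alpha_it_i^2/2},\qquad\sum_SH_S(u)\frac{t^S}{S!}=\prod_i(1+t_i)^{u_i}e^{-\alpha_it_i},$$

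respectively. Let $\langle h\rangle$ be the coefficient of $H_\varnothing$ in a polynomial $h(u)$. For positive $\alpha_i$ it is the mean of $h$ under a product of centered Gaussian, respectively Poisson, laws with variances $\alpha_i$. The familiar identities

$$D_iH_S=S_iH_{S-i},\qquad\langle H_Sh\rangle=\alpha^S\langle D^Sh\rangle,\qquad\langle h\rangle=h(0)+O(\varepsilon)\tag{3.2}$$

are polynomial in $\alpha$, so they also hold when some $\alpha_i$ are negative.

If $\eta=0$, then $u$ is frozen and $x$ is a one-dimensional process. It is either the diffusion with generator $\partial_x^2+\mu_0(x^--\beta+\sigma)\partial_x$ or the $M/M/(n-\sigma)$ queue with rates $\lambda$ and $\mu_0$. Expand the stationary means of $f$ and $q$ for this process in the monomials $\varepsilon^au^S$. Given an integer $W$, retain the terms with $4a+|S|<W$, and call the resulting polynomials $\bar f$ and $\bar q$. In the queue, the expansion in $u$ is Newton's, and only values at $\sigma<W$ are involved.

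The coefficients of $\bar f$ and $\bar q$ are polynomials in $\kappa$. We may therefore set $z=0$, and we do so for the rest of this section. Define polynomials $A(S)$ and $V(S,T)$ in $\varepsilon$ by

$$\bar f=\sum_SA(S)H_S,\qquad\varepsilon\bar q\sum_i\omega_iD_iH_S=\sum_TV(S,T)H_T.\tag{3.3}$$

Call $S$ *resonant* if $\omega(S):=\sum_iS_i\omega_i=0$. A *chain* of length $r$ is a sequence of resonant multisets $S_0,\dots,S_r$ in which $S_0$ is empty and the others are not.

THEOREM 3.1. *Let $m,r\ge1$ and $W=4m+r+1$. In the queue, suppose that $n-\lambda\ge c_0W$, where $c_0\ge1$ is a suitable absolute constant. Let $\Lambda$ be the coefficient of $\varepsilon^m$ in*

$$\sum_{\text{chains of length }r}A(S_r)\prod_{l=1}^r\frac{V(S_l,S_{l-1})}{|S_l|}.\tag{3.4}$$

*Given an oracle that evaluates $\mathbf Ef$, one can compute $\Lambda$ to within $2^{-b}$ in time polynomial in $b$, $d$, $W$, $\max_i|\omega_i|$ and, for the queue, $n$.*

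The proof is given in Section 4.

3.2. *The weights of moves.* We say that a *move* from $T$ to $S$ *creates* $S\setminus T$ and *destroys* $T\setminus S$. At $\varepsilon=0$, the polynomial $\bar q$ depends only on $\sigma$. Let $q_l(j)$ be its $l$th forward difference at $\sigma=j$ in the queue, and its $l$th derivative at $\sigma=0$ in the diffusion. Define $f_l(j)$ in the same way. By (3.2),

$$A(S)=f_{|S|}(0)/S!+O(\varepsilon).\tag{3.5}$$

LEMMA 3.1.

1. *We have $\operatorname{ord}V(S,T)\ge\max(1,|S\setminus T|)$.*
2. *If $S$ is resonant, then $\operatorname{ord}V(S,S)\ge2$.*
3. *If $S\setminus T\ne\varnothing$ and $J=S\wedge T$, then the coefficient of $\varepsilon^{|S\setminus T|}$ in $V(S,T)$ is*

$$\binom SJ\frac{\lambda^{|S\setminus T|-1}}{(T\setminus S)!}\;q_{|S\setminus T|+|T\setminus S|-1}(|J|)\;\frac{\sum_{i\in S\setminus T}\omega_i^2}{\prod_{i\in S\setminus T}\omega_i},$$

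*where the sum and the product count multiplicities.*

PROOF. The coefficient of $H_T$ in $h$ is $\langle D^Th\rangle/T!$. By Leibniz's rule and (3.2), the coefficient of $H_T$ in $\bar qH_{S'}$ is

$$\sum_{J'\le S'\wedge T}\binom{S'}{J'}\frac{\alpha^{S'-J'}}{(T-J')!}\bigl\langle(D^{S'+T-2J'}\bar q)(\cdot+J')\bigr\rangle,\tag{3.6}$$

the shift by $J'$ being absent in the diffusion. This has order at least $|S'\setminus T|$, and only $J'=S'\wedge T$ contributes at that order. Now $V(S,T)$ is the sum over $i$ of $\varepsilon\omega_iS_i$ times (3.6) with $S'=S-i$. Part 1 follows.

For $T=S$, the coefficient of $\varepsilon$ is $\omega(S)q_1(|S|-1)$, which gives part 2.

In part 3, only the indices $i\in S\setminus T$ contribute, and for them $(S-i)\wedge T=J$. It remains to use $S_i\binom{S-i}J=(S_i-J_i)\binom SJ$ and $\alpha_i=\lambda\varepsilon/\omega_i$. □

The cancellation in part 2 is the reason for giving the slow phases equal probabilities in (3.1).

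3.3. *Encoding a constraint system.* Fix a constraint system, and write $\hat a=(a,a^2)$. For positive integers,

$$\hat a_1+\hat a_2=\hat a_3+\hat a_4\ \text{ implies }\ \{a_1,a_2\}=\{a_3,a_4\},\qquad\text{and}\qquad\hat a_1+\hat a_2+\hat a_3\ne\hat a_4.\tag{3.7}$$

We first describe a program. Each of its steps adds or removes one token, of one of three kinds: *start*, *tick* or *data*. A set $P_t\subset\mathbb Z^2$ is attached to step $t$, and $P_0=\{0\}$.

* The first step adds a start token, and $P_1=\{0\}$.
* Next, for each variable $v$, two steps add data tokens. Their sets are $\{\hat a:a\in\mathcal D_v\}$ and $\{0\}$.
* Next, for each constraint on $(v,w)$, two steps remove data tokens and then two steps add data tokens. Their sets are
$$\{-\hat a:a\in\mathcal D_v\},\quad\{-\hat a-\hat a':(a,a')\text{ permitted}\},\quad\{-\hat a:a\in\mathcal D_v\},\quad\{0\}.$$
* Immediately before each data step, we insert two steps that each add a tick and leave the set unchanged.

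Let $L$ be the number of steps, which is of order $k$. Let $\xi_t\in\mathbb Z_+^3$ count the tokens of the three kinds after $t$ steps. Because of the ticks, the $\xi_t$ are distinct, and

$$\|\xi_t-\xi_{t'}\|_1=1\quad\text{only if}\quad|t-t'|=1.\tag{3.8}$$

We introduce one slow phase for each of the following distinct vectors in $\mathbb Z\times\mathbb Z^3\times\mathbb Z^2$, where $e_1,e_2,e_3$ are the unit vectors of $\mathbb Z^3$.

| Phase | Vector |
|---|---|
| anchor | $(-1,0,0)$ |
| head at stage $t$ with register $y\in P_t$, for $0\le t\le L$ | $(1,-\xi_t,-y)$ |
| start token | $(0,e_1,0)$ |
| tick token | $(0,e_2,0)$ |
| data tokens $a^\pm$, for $1\le a\le N$ | $(0,e_3,\pm\hat a)$ |

The heads at stages $0$ and $L$ are unique and are denoted by $h_0$ and $h_L$. Put $B=100(L+N^2)$. For an integer $K\ge B^2$, give the phase with vector $(v_1,\dots,v_6)$ the number

$$\omega=K(v_1B^3+v_2B^2+v_3B+v_4)+v_5B+v_6.\tag{3.9}$$

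All coordinates are at most $B/50$ in absolute value. Hence a signed sum of at most ten of the $\omega_i$ vanishes only if the corresponding sum of vectors does. In particular, $\omega_i\ne0$. Also, no $|\omega_i|$ exceeds twice that of the anchor.

Let $\|S\|$ be the number of elements of $S$ other than anchors. Define the *cost* of a move from $T$ to $S$ as

$$\operatorname{ord}V(S,T)+\tfrac12(\|T\|-\|S\|).$$

LEMMA 3.2. *Every move between resonant multisets costs at least $3/2$. A move of cost $3/2$ is of one of three kinds:*

1. *it creates an anchor and $h_0$;*
2. *it destroys an anchor and $h_0$;*
3. *it replaces a head by a head at an adjacent stage and creates or destroys one token, preserving the sum of the vectors.*

PROOF. Consider a move of cost at most $3/2$. By part 2 of Lemma 3.1, $S\ne T$. Let $j$ be the number of elements other than anchors that are created or destroyed. Then $j\ge1$. By part 1 of that lemma, the cost is at least $j/2$. It is at least $1+j/2$ if an anchor is created or if nothing is created. Thus $j\le3$, at most six anchors are involved, and the created and destroyed vectors have equal sums.

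If $j=1$, the element in question is a multiple of the anchor, so it is $h_0$. The move is of the first or second kind and costs at least $3/2$.

Let $j\ge2$. Then something is created, and no anchor is. Call the sum of the three middle coordinates the *mass*. Tokens have mass $1$, the anchor and $h_0$ have mass $0$, and the other heads have negative mass.

Suppose that some anchor is destroyed. By the first coordinate, more heads are destroyed than created.

* If no head is created, then $j\le3$ and the balance of mass force the move to create one token and to destroy one token and $h_0$. The two tokens are then equal, which is impossible.
* If a head is created, two heads are destroyed. Every head except $h_0$ has start coordinate $-1$, so one of the two is $h_0$. The other then equals the created head, which is again impossible.

Hence no anchor is involved, and equally many heads are created and destroyed. If there are none, the balance of mass means that one token is exchanged for one token, which is impossible because the vectors are distinct. So one head is exchanged for another, and one token is needed to account for their difference. Thus $j=3$, the cost is at least $3/2$, and the stages are adjacent by (3.8). □

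Take $r=2L+1$ and $m=3L+2$. Let $\Lambda$ be as in Theorem 3.1, and let $\Lambda'$ be the same quantity for the list of phases without $h_L$.

LEMMA 3.3. *Each solution of the constraint system determines a chain such that*

$$\Lambda-\Lambda'=c\sum_{\text{solutions}}\ \prod_{l=1}^r\frac{\sum_{i\in S_l\setminus S_{l-1}}\omega_i^2}{\prod_{i\in S_l\setminus S_{l-1}}\omega_i}.\tag{3.10}$$

*Each of these chains creates $m$ elements in all, and the first four coordinates of the elements created by its $l$th move do not depend on the solution. The constant $c$ is the product of $f_2(0)q_1(0)$, of $2L$ factors $q_2(j)$ with $j\le L+2$, and of a positive rational of polynomial length. It does not depend on $K$, on the domains or on the permitted pairs.*

PROOF. The order of a term of (3.4) equals $\operatorname{ord}A(S_r)+\|S_r\|/2$ plus the total cost of its moves. A nonempty resonant multiset has $\|S\|\ge1$, with equality only if it consists of an anchor and $h_0$. By Lemma 3.2, the order is therefore at least $(3r+1)/2=m$. Equality requires that $\|S_r\|=1$ and that every move cost $3/2$.

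Only the lowest possible coefficients of the factors enter, and by (3.5) and (3.6) these do not depend on phases absent from the chain. Hence $\Lambda-\Lambda'$ is the contribution of the chains of order $m$ in which $h_L$ occurs.

Follow a head that reaches stage $L$ in such a chain. It is created at stage $0$ and changes its stage by at most one per move. It must return to stage $0$, either to be destroyed or to belong to $S_r$. This takes all $2L+1$ moves. So the chain creates an anchor and $h_0$, runs the program forward, and then runs it backward. Adding or removing a data token $a^\pm$ adds $\pm\hat a$ to the register or subtracts it.

In the forward run, the two data steps of a variable $v$ choose $a\in\mathcal D_v$ and add $a^+$ and $a^-$. The first data step of a constraint on $(v,w)$ must remove the token $a^+$ chosen for $v$. By (3.7) and the disjointness of the domains, the second must remove the token $a'^+$ chosen for $w$, and it can do so exactly when $(a,a')$ is permitted. For the same reasons, the next two steps restore $a'^+$ and then $a^+$. Forward runs thus correspond bijectively to solutions.

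The backward run is forced. The data steps of a constraint read the same in both directions, and those of a variable must remove its tokens $a^-$ and $a^+$.

The first move creates two elements, and each program step and its reverse together create three. This makes $m$ in all. The cardinalities and multiplicities along the chain do not depend on the solution, so (3.10) follows from (3.5) and part 3 of Lemma 3.1. □

3.4. *Proofs of Theorems 2.1–2.3.* We first show that an oracle for $\mathbf Ef$ counts the solutions of a constraint system in polynomial time, provided that $f_2(0)\ne0$. In the queue, take the least $n$ with $n-\lambda_n\ge c_0W$. Under the hypotheses of Theorem 2.2, it is polynomial in $k$.

At $\varepsilon=0$, the frozen process is the exponential model with spare capacity $\beta-\sigma$, or with $n-\sigma$ servers. Lemma B.1 therefore shows that the factors $q_1(0)$ and $q_2(j)$ in Lemma 3.3 are nonzero. So $c\ne0$.

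Let $\mathcal N$ be the number of solutions. The coefficient of $K$ in (3.9) is nonzero for every phase and depends only on the first four coordinates. Since $2r-m=L$, Lemma 3.3 gives

$$\Lambda-\Lambda'=K^L\bigl(c_*\mathcal N+o(1)\bigr),\qquad K\to\infty,$$

with $c_*\ne0$. In the queue, $c_*$ is a rational of polynomial length. In the diffusion, it is such a rational times $f_2(0)q_1(0)q_2(0)^{2L}$. In both cases $\bigl|\log|c_*|\bigr|$ is polynomially bounded.

By (3.10), $(\Lambda-\Lambda')\prod_i\omega_i^m$ is a polynomial in $K$ of degree at most $dm+L$. Apply Theorem 3.1 at $K=B^2,\dots,B^2+dm+L$ and interpolate. Lagrange interpolation at these nodes loses only polynomially many bits, so we obtain $c_*\mathcal N$ to any polynomial number of bits.

Now repeat the computation, with the same $B$ and $n$, for a system in which each domain is reduced to one value and each constraint permits the remaining pair. That system has one solution and the same $c_*$. Division and rounding yield $\mathcal N$.

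PROOF OF THEOREM 2.1. All stationary moments of (2.2) are finite (Appendix A). The law of $X$ is absolutely continuous by the occupation time formula. Taking means in (2.2) gives $\mathbf EU_i=p_i\mathbf EX^+$ for $0\le i\le d$. Summing, we obtain $\mathbf EX^-=\beta$, which proves part 1.

For exponential service, the density of $X$ is proportional to $\exp(-\beta x-(x^-)^2/2)$. Let $\Gamma(\beta)$ be the corresponding mean of $g$. This function is analytic on $(0,\infty)$, and $f_2(0)=\Gamma''(\beta)$. If $\Gamma(\beta)=a+a'\beta$ identically, then by part 1

$$\int_{\mathbb R}(g(x)-a-a'x^-)\,e^{-(x^-)^2/2}\,e^{-\beta x}\,dx=0\qquad\text{for all }\beta>0.$$

By uniqueness for the two-sided Laplace transform, $g(x)=a+a'x^-$ almost everywhere. For any other $g$, the set $\mathcal B_g$ of zeros of $\Gamma''$ has no accumulation point in $(0,\infty)$, and the reduction above proves part 2. For $g(x)=\mathbf 1_{\{x>0\}}$ and $g(x)=x^+$, this set is empty by Lemma B.1. □

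PROOF OF THEOREMS 2.2 AND 2.3. By Lemma B.1, $f_2(0)>0$ for both choices of $f$, which proves Theorem 2.2.

If $\lambda_n=\rho n$, then the chosen $n$ is of order $k$. The running time of the reduction and the lengths of its queries are bounded by a fixed polynomial in $N+k$. An algorithm as in Theorem 2.3 would thus solve constraint systems in time $\phi_1(k)N^{o(k/\log k)}$ with $\phi_1$ computable, contrary to Marx's theorem. □

## 4. Proof of Theorem 3.1.

Put $\Omega=\max_i|\omega_i|$, and let $z>\Omega$ be an integer, so that $1\le\nu_i\le2z$. The letter $C$ denotes varying positive numbers whose logarithms are bounded above by a polynomial in $d$, $W$, $z$ and, for the queue, $n$. The polynomial depends only on $g$ and $\beta$, or on the sequence $(\lambda_n)$. All expectations are taken at

$$\varepsilon=s\theta^4,\qquad\eta=t\theta,\qquad s,t\in\{1,\dots,W\},\qquad0<\theta\le1/C.\tag{4.1}$$

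4.1. *The generators.* Let $G$ be the generator of $(x,u)$. In the diffusion,

$$G=\partial_x^2+\mathfrak b\,\partial_x+2\sum_ip_iD_i\partial_x+M+q\sum_i\mu_ip_iD_i,\tag{4.2}$$

where

$$\mathfrak b=-\mu_0(x+\beta-\sigma-p_0q)-\sum_i\mu_i(u_i-p_iq),\qquad M=\sum_i\mu_i(\alpha_iD_i^2-u_iD_i).$$

In the queue, let $E_i=1+D_i$ and let

$$M=\sum_i\mu_i\bigl(\alpha_iD_i+u_i(E_i^{-1}-1)\bigr)$$

be the infinite-server generator. In both models, the generating functions of the $H_S$ give

$$MH_S=-\eta\,\nu(S)H_S,\qquad\nu(S)=|S|z+\omega(S).$$

Put $\Theta=1$ in the diffusion and $\Theta=1+\sum_ip_iD_i$ in the queue. For a polynomial $h(u)$, define functions of $(x,u)$ by

$$Ih=\Theta^qh,\qquad Yh=\varepsilon q\,\Theta^{q-1}\sum_i\nu_iD_ih.$$

Here the operators act on $h$ first, and $q=q(x,u)$ is substituted afterward. In the queue, $Ih$ is the mean of $h$ after the phases of the waiting customers have been drawn and added to $u$. We claim that

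$$GIh=IMh+\eta^2Yh.\tag{4.3}$$

In the diffusion, this follows from (4.2). In the queue, an arrival changes the conditional mean of $Ih$ to $\Theta^{q+1}h$. A phase $0$ completion leaves it unchanged, and a phase $i$ completion changes it to $E_i^{-1}\Theta^qh$. Hence

$$GIh=\lambda\Theta^q\sum_ip_iD_ih+\sum_i\mu_iu_i(E_i^{-1}-1)\Theta^qh.$$

The commutation relation $\Theta^qu_i=u_i\Theta^q+qp_iE_i\Theta^{q-1}$ now gives (4.3).

Taking expectations in (4.3), we obtain

$$\mathbf E\,IH_S=\frac{\eta}{\nu(S)}\,\mathbf E\,YH_S,\qquad S\ne\varnothing.\tag{4.4}$$

4.2. *Elimination of the fast variable.* Give a term $\varepsilon^a\eta^{a'}u^S\varphi(x)$ the *weight* $4a+a'+|S|$. Every function considered below has a formal expansion in such terms, and $\equiv$ denotes equality of all terms of weight less than $W$. In the queue, a function has only terms of weight at least $w$ exactly when its coefficient of $\varepsilon^a\eta^{a'}$ vanishes for $\sigma<w-4a-a'$.

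Let $c_1\ge1$ bound the degree of growth of $f$ in $x$. Let $\mathcal E$ be the space of sums of terms of weight less than $W$, where in a term of weight $w$ we require

$$|\varphi(x)|\le\text{const}\cdot(1+|x|)^{c_1+2w}.$$

The norm is the sum of the best constants. There are at most $C$ triples $(a,a',S)$. Operators on $\mathcal E$ are understood to be followed by truncation.

LEMMA 4.1. *There is a linear map $\Pi:\mathcal E\to\mathcal E$ of norm at most $C$ with the following properties. It does not decrease weights, it commutes with multiplication by $\varepsilon$ and $\eta$, and its values do not depend on $x$. For $\varphi\in\mathcal E$,*

$$|\mathbf E\varphi-\mathbf E\,I\Pi\varphi|\le C\|\varphi\|\theta^W.\tag{4.5}$$

*At $\eta=0$, $\Pi\varphi$ is the truncated stationary mean of $\varphi$ for the frozen process.*

PROOF. In the diffusion, let $G_*=\partial_x^2+(x^--\beta)\partial_x$. In the queue, let $G_*$ be the generator at $\varepsilon=\eta=0$. For each $u$ with $\sigma<W$, it describes a stable $M/M/(n-\sigma)$ queue. Let $\pi_*$ be the stationary density of $G_*$, and let $\Pi_*$ denote the mean under $\pi_*$.

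The Poisson equation $G_*R\varphi=\varphi-\Pi_*\varphi$, with $R\varphi(0)=0$, is solved in the two models by

$$(R\varphi)'(x)=-\frac1{\pi_*(x)}\int_x^\infty(\varphi-\Pi_*\varphi)\pi_*\,dy$$

and

$$R\varphi(x+1)-R\varphi(x)=-\frac1{\lambda\pi_*(x)}\sum_{y>x}(\varphi(y)-\Pi_*\varphi)\pi_*(y).$$

For negative $x$, we replace $-\int_x^\infty$ by $\int_{-\infty}^x$. In the diffusion, $\pi_*(x+y)\le Ce^{-\beta|y|}\pi_*(x)$ when $xy\ge0$. In the queue, $\pi_*(x+y)\le C(1-1/n)^y\pi_*(x)$ for $y\ge0$, and $\lambda\ge1/C$. So $R$ and, in the diffusion, $\partial_xR$ raise the degree of growth by at most one and multiply the bounds by at most $C$. Neither $R$ nor $\Pi_*$ decreases weights.

Consider the operator

$$\mathcal T=I\Pi_*+GR=1+(I-1)\Pi_*+(G-G_*)R.$$

The operator $(G-G_*)R$ raises weights by at least one and degrees by at most two. In the diffusion this is seen from (4.2), where $G-G_*$ contains no second derivative in $x$. In the queue, all rates in $G-G_*$ vanish at $\varepsilon=\eta=0$, and each transition that increases a coordinate of $u$ carries a factor $\varepsilon\eta$. The operator $I-1$ vanishes in the diffusion. In the queue, its $j$th term $\binom qj(\varepsilon\eta\sum_iD_i)^j$ raises weights by at least $4j$ and degrees by at most $j$.

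Thus $1-\mathcal T$ has norm at most $C$ on $\mathcal E$ and strictly raises weights. It follows that $\mathcal T^{-1}=\sum_{j<W}(1-\mathcal T)^j$ has norm at most $C$. Put

$$\Pi=\Pi_*\mathcal T^{-1},\qquad\psi=R\mathcal T^{-1}\varphi.$$

Then

$$\varphi\equiv I\Pi\varphi+G\psi.\tag{4.6}$$

At $\eta=0$, average (4.6) under the stationary law of the frozen process. This annihilates $G\psi$ and does not decrease weights, which proves the last assertion.

The difference of the two sides of (4.6), taken without truncation, has no terms of weight less than $W$. It is analytic in $|\varepsilon|,|\eta|\le1/(4d)$. In the queue, it is bounded there by $C\|\varphi\|(1+|x|)^{c_2W}$, where $c_2$ depends only on $c_1$. In the diffusion, it is a polynomial in $u$ of degree at most $W$ whose coefficients obey this bound. By Cauchy's estimates, at the points (4.1) it is bounded by

$$C\|\varphi\|\theta^W(1+|x|)^{c_2W}\,\Xi,\tag{4.7}$$

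where $\Xi=\theta^{-\sigma}$ in the queue and $\Xi=(1+\sum_i|u_i|/\theta)^W$ in the diffusion. By Lemma A.1 and the Cauchy–Schwarz inequality, the mean of (4.7) is at most $C\|\varphi\|\theta^W$ if $c_0$ is large enough.

Finally, $\mathbf EG\psi=0$, because all moments are finite. In the diffusion, the coefficients of $\psi$ have locally Lipschitz derivatives, so the Itô–Tanaka formula applies. This proves (4.5). □

The bound (4.7) also shows that replacing $f$, or $YH_S$ with $|S|<W$, by its truncation changes its mean by at most $C\theta^W$. These truncations belong to $\mathcal E$.

4.3. *Completion of the proof of Theorem 3.1.* On the elements of $\mathcal E$ that do not depend on $x$, define a map $\mathcal K$, linear over polynomials in $\varepsilon,\eta$, by

$$\mathcal KH_\varnothing=0,\qquad\mathcal KH_S=\frac{\Pi YH_S}{\nu(S)}\quad(S\ne\varnothing).$$

Neither $Y$ nor the changes of basis between the $u^S$ and the $H_S$ decrease weights. Hence $\mathcal K$ does not decrease weights, and its norm is at most $C$. By (4.4) and (4.5),

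$$\mathbf E\,Ih=\langle h\rangle+\eta\,\mathbf E\,I\mathcal Kh+O(C\|h\|\theta^W).$$

Starting from $h=\Pi f$ and iterating $W$ times, we obtain

$$|\mathbf Ef-\Psi(\varepsilon,\eta)|\le C\theta^W,\qquad\Psi\equiv\sum_{l<W}\eta^l\langle\mathcal K^l\Pi f\rangle,\tag{4.8}$$

where $\Psi$ is a polynomial with terms of weight less than $W$. Let $\chi(z)$ be its coefficient of $\varepsilon^m\eta^r$, a monomial of weight $W-1$.

*Computing $\chi(z)$.* Query the oracle with error $\theta^W$ at the $W^2$ points (4.1), and interpolate in $s$ and $t$. The coefficient of $s^mt^r$ is $\chi(z)\theta^{W-1}+O(C\theta^W)$. Taking $\theta=2^{-b'}$ with $b'$ polynomially large, we find $\chi(z)$ to any polynomial number of bits.

*Dependence on $z$.* In $G$, $I$, $Y$ and the changes of basis, the coefficient of $\varepsilon^a\eta^{a'}$ has degree at most $a+a'$ in the $\nu_i$ and at most $a$ in the $1/\nu_i$. There is no other dependence on $z$, and $R$ and $\Pi_*$ do not involve $z$. So $\chi(z)$ is a linear combination, with constant coefficients, of products of at most $m+r$ factors $\nu_i$, at most $m$ factors $1/\nu_i$, and at most $r$ factors $1/\nu(S)$ with $1\le|S|<W$. Put

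$$\Delta(z)=\prod_{j=1}^{W}\ \prod_{a=-W\Omega}^{W\Omega}(jz+a)^{m+r}.$$

Then $\chi\Delta$ is a polynomial of degree at most $\deg\Delta+m+r$. Interpolation at consecutive integers above $\Omega$ recovers its coefficients with the loss of polynomially many bits.

*The leading pole.* The factors $1/\nu_i$ are regular at $z=0$. The factor $1/\nu(S)$ is regular there unless $S$ is resonant, in which case it equals $1/(|S|z)$. Terms of (4.8) with $l<r$ therefore have poles of order less than $r$, while terms with $l>r$ do not contribute to $\chi$.

In the term $l=r$, all remaining occurrences of $\eta$ are set to zero. By Lemma 4.1, we then have

$$\Pi f\equiv\bar f,\qquad\Pi YH_S\equiv\varepsilon\bar q\sum_i\nu_iD_iH_S.$$

The truncations do not affect a coefficient of weight $W-1$, because none of the maps decreases weights. Comparison with (3.3) and (3.4) gives

$$\lim_{z\to0}z^r\chi(z)=\Lambda.$$

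If $\Delta_0z^e$ is the lowest term of $\Delta$, then $\Lambda$ is the coefficient of $z^{e-r}$ in $\chi\Delta$, divided by the nonzero integer $\Delta_0$. This completes the proof. □

## APPENDIX A: MOMENT BOUNDS

We keep the conventions of Section 4. For small $\theta$ we have $1\le\mu_0\le2$, $p_0\ge1/2$ and $\theta\le\mu_i\le1$. We use the standard fact that $G\mathcal V\le c-\varphi$, with $\mathcal V$ and $\varphi$ nonnegative, implies $\mathbf E\varphi\le c$; see Glynn and Zeevi [8].

LEMMA A.1. *Let $j\ge1$ be an integer bounded by a fixed multiple of $W$. In the queue, suppose that $n-\lambda\ge2j+1$. Then $\mathbf E\,\Xi^2\le C$ and $\mathbf E|x|^j\le C$.*

PROOF. *The diffusion.* We use an explicit quadratic Lyapunov function of the kind studied in [5]. Put

$$\mathcal V=\sum_{i=0}^d\frac{U_i^2}{\mu_ip_i},\qquad\Phi=\Bigl(\sum_{i=0}^d\frac{U_i^2}{p_i}\Bigr)^{1/2}.$$

Then $|x+\beta|\le\Phi$ and $\theta\mathcal V\le\Phi^2\le2\mathcal V$. Therefore

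$$G\mathcal V=2\sum_{i=0}^d\frac1{\mu_i}-2\Phi^2+2(x+\beta)x^+\le\frac C\theta-2\beta\Phi,\qquad\sum_{i=0}^dp_i\Bigl(\frac{\partial\mathcal V}{\partial U_i}\Bigr)^2\le\frac{4\mathcal V}\theta.$$

For $\mathcal Z=\theta^3\mathcal V$ and integers $l=O(W)$, it follows that

$$G\mathcal Z^l\le l\theta^2\mathcal Z^{l-1}(C-2\beta\mathcal Z^{1/2})\le\theta^2(C-\beta\mathcal Z^{l-1/2}).$$

Hence $\mathbf E\mathcal Z^{l-1/2}\le C$. With $\theta=\min_{0\le i\le d}\mu_i$, the same computation shows that all stationary moments are finite for every distribution (2.1).

Since $u_i^2\le\mu_ip_i\mathcal V\le C\theta^3\mathcal Z$, the $L^l$ norms with $l=O(W)$ satisfy

$$\|u_i\|_l\le C\theta^{3/2},\qquad\|x\|_l\le C\theta^{-3/2}.$$

The bound for $\Xi$ follows.

Write $\mathfrak b=x^--\beta+\zeta$. Then $|\zeta|\le C\sum_i|u_i|+C\varepsilon(1+|x|)$, so $\|\zeta\|_l\le C\theta^{3/2}$. Distinguishing the cases $|\zeta|\le\beta/2$ and $|\zeta|>\beta/2$, we obtain

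$$Gx^{2j}\le C-\tfrac12\beta|x|^{2j-1}+C|x\zeta|^{2j-1}.$$

The last term has mean at most $C$ by the Cauchy–Schwarz inequality. Thus $\mathbf E|x|^{2j-1}\le C$.

*The queue.* The expected work given the state is

$$w=q+(x-q)/\mu_0+\sum_iu_i/\mu_i.$$

It satisfies $Gw=\lambda-\min(x+\sigma,n)$. Its jumps have size at most $2/\theta$ and total rate at most $3n$. For $\tau=\theta^2/(24n)$, therefore,

$$Ge^{\tau w}\le\tau e^{\tau w}(Gw+1/2)\le\tau(C-e^{\tau w}/2),$$

where we used that $w\le n/\theta$ when a server is idle. So the queue is positive recurrent and $\mathbf Ee^{\tau w}\le C$. Since $x\le2w$, we have $\mathbf Ex^{2j}\le C\theta^{-4j}$.

The variable $\sigma$ changes by at most one at a time. It increases at a rate of at most $3nd\varepsilon\eta$ and, when positive, decreases at a rate of at least $\eta/2$. Balancing the crossings of each level gives

$$\mathbf P(\sigma=l)\le(6nd\varepsilon)^l\le\theta^{3l}.$$

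Hence $\mathbf E\,\Xi^2\le2$.

The jumps of $x$ have size at most two, and $Gx\le-1$ when $x\ge n$ and $\sigma\le n-\lambda-1$. Thus

$$Gx^{j+1}\le C-x^j+Cx^j\mathbf 1_{\{\sigma>n-\lambda-1\}}.$$

By the Cauchy–Schwarz inequality, $\mathbf Ex^j\le C+C\theta^{-2j}\theta^{n-\lambda-1}\le C$. □

## APPENDIX B: CONVEXITY IN THE EXPONENTIAL CASE

Let $\delta_j$ be the delay probability of the $M/M/j$ queue with offered load $\lambda<j$. Its convexity in $j$ is due to Jagers and van Doorn [11]. We need strict inequalities, also in the limit, so we include a proof.

LEMMA B.1. *The functions $\delta(\beta)$ and $\delta(\beta)/\beta$ have negative first and positive second derivatives on $(0,\infty)$. The sequences $\delta_j$ and $\lambda\delta_j/(j-\lambda)$, $j>\lambda$, have negative first and positive second differences.*

PROOF. The second member of each pair, which is the mean queue length, is the first multiplied by a positive decreasing convex function. It therefore suffices to treat the delay probabilities. In both cases we use the inequality

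$$\pi+3(y-1)y-2y^2=(y-3/2)^2+\pi-9/4>0.\tag{B.1}$$

Let $v=v(\beta)$ be the integral in (1.1), and let $y=1/\delta=1+\beta v$. Then $2v^2\ge\pi$ and $v'=y$. Hence $y'=v+\beta y>0$ and $y''=2y+\beta y'$. It follows that

$$y^3\delta''=2y'^2-yy''=(v+\beta y)(2v+\beta y)-2y^2\ge\pi+3(y-1)y-2y^2>0.$$

Erlang's formula can be written as

$$y_j:=1/\delta_j=1+(j-\lambda)v_j,\qquad v_j=\int_0^\infty e^{-\lambda t}(1+t)^{j-1}\,dt,$$

and $\lambda v_{j+1}=1+jv_j$. Let $a=j-\lambda>1$, and put $y=y_j$, $v=v_j$ and $P=(a-1)y+\lambda v$. The recursion gives

$$(j-1)y_{j-1}=\lambda(y-v),\qquad(j-1)(y-y_{j-1})=P,\qquad\lambda(y_{j+1}-y)=P+2y.$$

In particular, the $\delta_j$ are strictly decreasing. The inequality $\delta_{j-1}+\delta_{j+1}>2\delta_j$ is equivalent to $(y-y_{j-1})/y_{j-1}>(y_{j+1}-y)/y_{j+1}$, and hence to

$$(P+2y)(P+\lambda v)>2\lambda y^2.$$

The left-hand side is at least $\lambda(3avy+2\lambda v^2)$. We have $av=y-1$. Since $j-1>\lambda$ and $\log(1+t)\ge t-t^2/2$, we also have $2\lambda v^2\ge\pi$. An application of (B.1) completes the proof. □

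## REFERENCES

[1] Aghajani, R. and Ramanan, K. (2020). The limit of stationary distributions of many-server queues in the Halfin–Whitt regime. *Math. Oper. Res.* **45** 1016–1055.

[2] Bertsimas, D. (1988). An exact FCFS waiting time analysis for a general class of $G/G/s$ queueing systems. *Queueing Syst.* **3** 305–320.

[3] Braverman, A. and Dai, J. G. (2017). Stein's method for steady-state diffusion approximations of $M/Ph/n+M$ systems. *Ann. Appl. Probab.* **27** 550–581.

[4] Dai, J. G. and He, S. (2013). Many-server queues with customer abandonment: Numerical analysis of their diffusion model. *Stoch. Syst.* **3** 96–146.

[5] Dieker, A. B. and Gao, X. (2013). Positive recurrence of piecewise Ornstein–Uhlenbeck processes and common quadratic Lyapunov functions. *Ann. Appl. Probab.* **23** 1291–1317.

[6] Gamarnik, D. (2002). Computing stationary probability distributions and large deviation rates for constrained random walks. The undecidability results. arXiv:math/0204268.

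[7] Gamarnik, D. and Goldberg, D. A. (2013). Steady-state $GI/GI/n$ queue in the Halfin–Whitt regime. *Ann. Appl. Probab.* **23** 2382–2419.

[8] Glynn, P. W. and Zeevi, A. (2008). Bounding stationary expectations of Markov processes. In *Markov Processes and Related Topics: A Festschrift for Thomas G. Kurtz* 195–214. IMS.

[9] Gupta, V., Harchol-Balter, M., Dai, J. G. and Zwart, B. (2010). On the inapproximability of $M/G/K$: Why two moments of job size distribution are not enough. *Queueing Syst.* **64** 5–48.

[10] Halfin, S. and Whitt, W. (1981). Heavy-traffic limits for queues with many exponential servers. *Oper. Res.* **29** 567–588.

[11] Jagers, A. A. and van Doorn, E. A. (1991). Convexity of functions which are generalizations of the Erlang loss function and the Erlang delay function. *SIAM Rev.* **33** 281–282.

[12] Jelenković, P., Mandelbaum, A. and Momčilović, P. (2004). Heavy traffic limits for queues with many deterministic servers. *Queueing Syst.* **47** 53–69.

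[13] Karthik C. S., Marx, D., Pilipczuk, M. and Souza, U. (2023). Conditional lower bounds for sparse parameterized 2-CSP: A streamlined proof. arXiv:2311.05913.

[14] Louth, G., Mitzenmacher, M. and Kelly, F. (1994). Computational complexity of loss networks. *Theoret. Comput. Sci.* **125** 45–59.

[15] Marx, D. (2010). Can you beat treewidth? *Theory Comput.* **6** 85–112.

[16] Moseley, B., Pruhs, K., Uetz, M. and Zhou, R. (2026). Minimizing completion times of stochastic jobs on parallel machines is hard. arXiv:2601.17425.

[17] Papadimitriou, C. H. and Tsitsiklis, J. N. (1999). The complexity of optimal queuing network control. *Math. Oper. Res.* **24** 293–305.

[18] Puhalskii, A. A. and Reed, J. E. (2010). On many-server queues in heavy traffic. *Ann. Appl. Probab.* **20** 129–195.

[19] Puhalskii, A. A. and Reiman, M. I. (2000). The multiclass $GI/PH/N$ queue in the Halfin–Whitt regime. *Adv. in Appl. Probab.* **32** 564–595.

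[20] Reed, J. (2009). The $G/GI/N$ queue in the Halfin–Whitt regime. *Ann. Appl. Probab.* **19** 2211–2269.

[21] Valiant, L. G. (1979). The complexity of enumeration and reliability problems. *SIAM J. Comput.* **8** 410–421.

[22] Whitt, W. (2005). Heavy-traffic limits for the $G/H_2^*/n/m$ queue. *Math. Oper. Res.* **30** 1–27.

[23] Yin, G. G. and Zhang, Q. (1998). *Continuous-Time Markov Chains and Applications: A Singular Perturbation Approach*. Springer, New York.
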